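\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lz}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\begin{document}

\title{Complete energy extraction from spinning wormholes via magnetic reconnection: exact thresholds and optimal power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnetic reconnection extracts energy ballistically from a compact object when one outflow acquires negative energy and the other reaches infinity. We study this complete process analytically for the rotating Simpson--Visser wormhole with mass $M$, spin $a$ and throat parameter $\ell$. Earlier numerical work on this spacetime did not follow the escape and found that only a limited range of spins is useful. We prove that the standard Keplerian and plunging flow allows the complete process, with escape through one of the two ends, for every $a>0$ if and only if $\ell<2M$. A Kerr black hole with the same flow is known to need $a\gtrsim0.8M$. Over all plasma flows, the exact magnetization threshold is $\frac12[(1-\ell/2M)^{-1/2}-1]$. It is independent of the spin and, for $\ell<M$, lower than any Kerr black hole allows. For Keplerian plasma we find the optimal spin in closed form, and show that at high magnetization the extremal Kerr efficiency can be exceeded only at $\sqrt{r^2+\ell^2}<5M/4$. Non-Keplerian circular geodesics on the throat remove this restriction and give unbounded efficiency at finite magnetization. The power stays bounded, and we determine its sharp bound at high magnetization.
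\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The rotation of a compact object is a natural energy source for relativistic jets and flares. For a Kerr black hole, the difference between the mass and the irreducible mass is available in principle, and it reaches $29\%$ of the mass at extremality \cite{Christodoulou}. Penrose showed how to draw on it: a body splits in the ergoregion, and one fragment is left with negative energy \cite{Penrose}. The fragments must separate at relativistic speed \cite{BPT,Wald}, which has directed attention to electromagnetic mechanisms \cite{BZ}.

Magnetic reconnection produces such speeds. Koide and Arai \cite{Koide} proposed it as a realization of the Penrose process. Comisso and Asenjo \cite{CA} developed the model for Keplerian plasma, and found that it requires a rapid spin and a magnetization $\sigma_0>1/3$, with efficiency at most about $3/2$. The model has since been extended to plunging flows \cite{Chen,Shen} and to tori \cite{Camilloni}.

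Recent work has shown that the escape of the accelerated plasma is a serious restriction. With a magnetospheric drift, negative energies can be produced at arbitrarily small spin and magnetization if escape is not required \cite{BenAchour}. When it is required, YuChih and Shen \cite{YuChih} find numerically that the Keplerian and plunging flow cannot extract energy from a Kerr black hole with $a<0.8005M$, however large $\sigma_0$ is. A critical spin also appears when the outflow direction is fixed by a magnetosphere \cite{Wan1}; see Ref.~\cite{Wan2} for the corresponding efficiency and power.

A traversable wormhole \cite{Morris} can have an ergoregion without a horizon. Penrose processes in such spacetimes were studied in Refs.~\cite{Tsukamoto,Franzin,Patel}. The negative-energy fragment is then confined by the ergoregion instead of being absorbed \cite{Brito,Huang}. The work closest to ours is that of Ye, Wang and Wei \cite{YWW}, who applied the Comisso--Asenjo model to the rotating Simpson--Visser wormhole \cite{SV,Mazza}. From numerical scans with Keplerian plasma they concluded that extraction fails at both low and high spin, and that the wormhole outperforms the extremal Kerr black hole for reconnection at $r\lesssim M$. They did not follow the outflows. Circular and plunging plasmas have since been considered in further wormhole studies \cite{Teo,Zeng}.

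Our aim is to solve the problem of Ref.~\cite{YWW} analytically, with escape included. We first prove that the wormhole has no spin threshold, for the same flow that gives the black hole bound of Ref.~\cite{YuChih}. We then find the lowest magnetization at which any flow can work. Next we replace the criterion $r\lesssim M$ by an exact one, and show that plasma orbiting on the throat is not subject to it. Finally we obtain the optimal power. To our knowledge these results are new. Our two general inequalities are adaptations of those in Refs.~\cite{BPT,Wald}; what we add is that the wormhole saturates them, at every spin, with an escaping outflow.

In Sec.~\ref{sec:2} we describe the geometry, the plasma orbits and three escape criteria. Section~\ref{sec:3} determines when energy can be extracted. Section~\ref{sec:4} treats the efficiency and the power, and Sec.~\ref{sec:5} summarizes the results and their limitations. We set $G=c=M=1$.

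\section{Rotating wormhole and equatorial geodesics}\label{sec:2}

The metric of Ref.~\cite{Mazza} is the Boyer--Lindquist Kerr metric with $r$ replaced by $\rho=\sqrt{r^2+\ell^2}$ in all metric functions, where $r\in(-\infty,\infty)$. On the equatorial plane it reads
\begin{equation}
ds^2=-\alpha^2dt^2+\frac{\rho^2}{\Delta}dr^2+\varpi^2(d\phi-\omega dt)^2,
\end{equation}
with
\begin{equation}
\Delta=\rho^2-2\rho+a^2,\qquad \varpi^2=\rho^2+a^2+\frac{2a^2}{\rho},\qquad
\alpha^2=\frac{\Delta}{\varpi^2}<1,\qquad \omega=\frac{2a}{\rho\varpi^2}.
\end{equation}
We take $a>0$ and $\ell>0$, and assume that either $a>1$ or $\ell>\rho_+=1+\sqrt{1-a^2}$. Then $\Delta>0$ everywhere, and $r=0$ is a traversable throat. We write
\begin{equation}
h\equiv g_{tt}=\frac2\rho-1=\alpha^2(\beta^2-1),\qquad \beta=\frac{\omega\varpi}{\alpha}=\frac{2a}{\rho\sqrt\Delta}.
\end{equation}
The equatorial ergoregion is $\ell\le\rho<2$.

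An equatorial geodesic with energy $\E=-u_t$ and angular momentum $\Lz=u_\phi$ obeys $\rho^4(u^r)^2=\R$, where
\begin{equation}\label{R}
\frac{\R}{\rho}=(\E^2-\mu^2)\rho^3+2\mu^2\rho^2+\left[a^2(\E^2-\mu^2)-\Lz^2\right]\rho+2(\Lz-a\E)^2 .
\end{equation}
Here $\mu=1$ for timelike and $\mu=0$ for null geodesics. For future-directed motion we have
\begin{equation}\label{V}
\E\ge V\equiv\omega\Lz+\alpha\sqrt{\mu^2+\Lz^2/\varpi^2},\qquad
u^\phi=\frac{2a\E-(2-\rho)\Lz}{\rho\Delta},
\end{equation}
and $\R>0$ wherever $\E>V$.

Circular motion with angular velocity $\Omega$ is governed by
\begin{equation}
G(\rho,\Omega)\equiv g_{tt}+2g_{t\phi}\Omega+g_{\phi\phi}\Omega^2=-1+(\rho^2+a^2)\Omega^2+\frac2\rho(1-a\Omega)^2 .
\end{equation}
It is timelike between the zeros $\Omega_\pm=\omega\pm\alpha/\varpi$. In the ergoregion $\Omega_->0$. Also $\Omega_+<1/a$, because $\omega<1/a$ and $G(\rho,1/a)>0$. For $0<\Omega<1/a$, direct calculation gives
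\begin{equation}\label{sgn}
{\rm sgn}\,\partial_\rho G={\rm sgn}(\Omega-\Omega_K),\qquad G(\rho,\Omega_K)=-\Omega_K^2\rho^{3/2}D,
\end{equation}
where
\begin{equation}
\Omega_K=\frac1{a+\rho^{3/2}},\qquad D=\rho^{3/2}-3\rho^{1/2}+2a .
\end{equation}
If $a\ge1$, then $D>0$ throughout the wormhole. If $a<1$, then $D$ changes sign once on $\rho>\rho_+$, at the prograde photon radius $\rho_{ph}$, and $\rho_{ph}>2$ exactly when $a<1/\sqrt2$.

By Eq.~(\ref{sgn}), $d\Omega_+/d\rho$ has the sign of $\Omega_K-\Omega_+$. Hence $\Omega_+$ decreases wherever $D>0$. On $\rho_+<\rho<\rho_{ph}$ it increases, because there $G(\rho,\Omega_K)>0$ and $\Omega_K>\omega$; the last inequality is equivalent to $(a-\sqrt\rho)^2+\rho(\rho-1)>0$. For $a<1$ the maximum of $\Omega_+$ is therefore $1/b_{ph}$, with
\begin{equation}\label{bph}
b_{ph}-a=\rho_{ph}^{3/2},\qquad b_{ph}+a=3\rho_{ph}^{1/2}.
\end{equation}

Prograde Keplerian orbits exist where $D>0$, and have the Kerr values \cite{BPT}
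\begin{equation}\label{EK}
\E_K=\frac{a-\sqrt\rho\,(2-\rho)}{\rho^{3/4}\sqrt D},\qquad
\Lz_K=\frac{(a-\sqrt\rho)^2+\rho(\rho-1)}{\rho^{3/4}\sqrt D}.
\end{equation}
They are stable outside the radius $\rho_I\ge2/3$ that solves $\rho^2-6\rho+8a\sqrt\rho-3a^2=0$, where $\E_K$ is smallest. Orbits with $\E_K\le0$ occur only for $1<a\le\sqrt{32/27}$ \cite{Stuchlik}.

By the \emph{disc flow} we mean the flow used in Refs.~\cite{Shen,YuChih}. It is Keplerian for $\rho\ge\rho_I$, and for $\rho<\rho_I$ it plunges with the constants $\E_I,\Lz_I$ of the orbit at $\rho_I$. For these constants $\R/\rho=(1-\E_I^2)(\rho_I-\rho)^3$ \cite{Mummery}. Comparison with Eq.~(\ref{R}) gives
\begin{equation}\label{isco}
\E_I^2=1-\frac{2}{3\rho_I},\qquad \Lz_I^2+a^2(1-\E_I^2)=2\rho_I .
\end{equation}
For $a\le1$ it is convenient to use $s=\sqrt{3\rho_I-2}\in[1,4)$, in terms of which
\begin{equation}\label{spar}
a=\frac{(4-s)\sqrt{s^2+2}}{3\sqrt3},\qquad \E_I=\frac{s}{\sqrt{s^2+2}}\ge\frac1{\sqrt3},\qquad \Lz_I=\frac{4s+2}{3\sqrt3}.
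\end{equation}
Here $a$ decreases with $s$, since $da/ds$ is a negative multiple of $(s-1)^2$.

The wormhole has a second family of circular orbits. The surface $r=0$, $\theta=\pi/2$ is fixed by two reflection isometries. Thus circular motion on it is geodesic for \emph{every} $\Omega\in(\Omega_-,\Omega_+)$, not only for $\Omega_K$. We call these \emph{throat orbits}, and consider them for $\ell<2$. If $\hat v$ is the velocity measured by the zero-angular-momentum observer (ZAMO), then $\E=\alpha(1+\beta\hat v)/\sqrt{1-\hat v^2}$. This increases with $\Omega$ because $\beta>1$.

Differentiating the normalization of $u$ at fixed $\Lz$ gives $\partial_\rho V=-\frac12u^t\partial_\rho G$. Since $\rho-\ell\simeq r^2/2\ell$, the potential has a strict minimum at the throat when $\Omega<\Omega_K$. Vertical stability holds for $\E^2<1$, because the Carter constant $u_\theta^2+\cos^2\theta\,[a^2(1-\E^2)+\Lz^2/\sin^2\theta]$ is then a sum of nonnegative terms. A throat orbit with $\E^2<1$ is therefore stable if
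\begin{equation}\label{stable}
D(\ell)\le0,\qquad\text{or}\qquad D(\ell)>0\ \text{ and }\ \E<\E_K(\ell).
\end{equation}

We say that a geodesic \emph{escapes} if it reaches $r=+\infty$ or $r=-\infty$. Suppose that it starts at $\rho=\rho_X$ and that $\R>0$ for all $\rho\ge\rho_X$. If it moves outward, it escapes. If it moves inward, it either turns at a simple zero of $\R$ or crosses the throat, and again it escapes. The only exceptions arise when $\R$ has a multiple zero or vanishes at $\rho=\ell$. We shall use three criteria.

(E1) \emph{A timelike geodesic with $\Lz=0$ and $\E\ge1$ escapes.} In this case Eq.~(\ref{R}) is positive for all $\rho>0$.

(E2) \emph{Let $D(\ell)>0$, and consider a throat orbit with $\E>\max\{1,\E_K(\ell)\}$. Every sufficiently close equatorial four-velocity with $u^r\ne0$ escapes.} For the throat orbit, $\R(\ell)=0$ and $\partial_\rho V<0$, so $\partial_\rho(\R/\rho)>0$ at $\ell$. After the perturbation $\R/\rho$ is positive and increasing at $\ell$. It is convex because $\E>1$, so it stays positive.

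(E3) \emph{Let $k$ be a future null equatorial vector at $\rho_X$, with positive energy, $k^r\neq0$ and impact parameter $b=\Lz/\E$. Suppose that}
\begin{equation}\label{E3}
b>-3\sqrt3\quad\text{if }D(\rho_X)>0,\qquad 0<b<b_{ph}\quad\text{if }D(\rho_X)\le0 .
\end{equation}
\emph{Apart from finitely many values of $b$, all timelike equatorial geodesics with initial direction close enough to $k$ escape.}

To prove (E3), we first check that the null potential is positive on $\rho\ge\rho_X$. For $-3\sqrt3<b\le0$ we have $\R/(\rho\E^2)\ge\rho^3-b^2(\rho-2)>0$. For $b>0$ we need $1/b>\Omega_+$. This holds at $\rho_X$ because $k^r\neq0$, and at larger $\rho$ by the properties of $\Omega_+$ found above. Next, a multiple zero requires $(b-a)^3[(b+a)^3-27(b-a)]=0$, and $\R(\ell)=0$ is a nontrivial polynomial equation in $b$. We discard these finitely many values. Finally, $\R/(\E^2\rho^4)$ is a polynomial in $1/\rho\in[0,1/\ell]$ whose coefficients are continuous in $b$ and $\mu/\E$. Its positivity on $[0,1/\rho_X]$ and the absence of exceptional zeros therefore persist for nearby timelike geodesics.

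\section{Energy extraction regions}\label{sec:3}

We use the reconnection model of Refs.~\cite{CA,YWW} in its covariant form \cite{Chen,Wan2}. At an equatorial X-point $\rho_X$, the bulk plasma has four-velocity $u$ with constants $\E,\Lz$. Two outflows are ejected along an equatorial unit vector $n\perp u$:
\begin{equation}\label{upm}
u_\pm=\gamma u\pm\sqrt{\sigma_0}\,n,\qquad \gamma=\sqrt{1+\sigma_0}.
\end{equation}
Their speed relative to the bulk is $v=\sqrt{\sigma_0}/\gamma$. The orientation $n$ is a free parameter of the model. In the ergoregion we define
\begin{equation}\label{e}
S=\sqrt{\E^2+h}>|\E|,\qquad e=\frac{\E u-\partial_t}{S}.
\end{equation}
The vector $e$ is a unit vector orthogonal to $u$. Let $\xi$ be the angle between $n$ and $e$. For circular flows $e$ is the comoving azimuthal direction, so $\xi$ is the usual orientation angle. The conserved energies of the outflows, and their energies at infinity per enthalpy for a relativistically hot plasma, are
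\begin{equation}\label{Epm}
\E_\pm=\gamma\E\pm\sqrt{\sigma_0}\,S\cos\xi,\qquad
\epsilon^\infty_\pm=\E_\pm-\frac1{4u_\pm^t}.
\end{equation}
For Keplerian plasma this is the expression used in Refs.~\cite{CA,YWW}. The last term is due to the pressure. It lies between $0$ and $1/4$, since $u_\pm^t\ge1/\alpha>1$.

As in Refs.~\cite{Chen,YuChih}, the outflows follow geodesics after ejection. We call the process \emph{complete} if
\begin{equation}\label{complete}
\E_-<0\qquad\text{and}\qquad u_+\ \text{escapes}.
\end{equation}
The decelerated plasma then stays in the ergoregion forever, because $\E>0$ for all timelike motion outside it \cite{Brito,Huang}. Escape requires $\E_+\ge1$, so Eq.~(\ref{complete}) implies $\epsilon_-^\infty<0$ and $\epsilon_+^\infty>3/4$. It is thus stronger than the conditions of Ref.~\cite{YWW}.

Even those weaker conditions fail for $\rho_X\ge2$. There $\beta\le1$, and any outflow with ZAMO speed $\hat v$ obeys
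\begin{equation}
\E_\pm u^t_\pm=\frac{1+\beta\hat v^\phi}{1-\hat v^2}\ge\frac1{1+\hat v}>\frac12 ,
\end{equation}
which gives $\epsilon^\infty_\pm>0$. Hence $\ell<2$ is necessary.

We now show that it is sufficient for the disc flow. Fix any X-point with $\ell\le\rho_X<2$. As $\sigma_0\to\infty$, the vectors $u_\pm/\sqrt{\sigma_0}$ tend to the null vectors $k_\pm=u\pm n$. It is enough to find $n$ such that $k_-$ has negative energy, while $k_+$ has positive energy and obeys Eq.~(\ref{E3}). These are open conditions. The equation $k_+^r=0$, and each exceptional value of $b$, select at most two directions, so a small rotation of $n$ avoids them.

Suppose first that $D(\rho_X)>0$, which includes all $a\ge1$. We take $n=e$. The energies of $k_\pm$ are $\E\pm S$ and have the required signs. From Eq.~(\ref{e}) and $g_{t\phi}=-2a/\rho$, the impact parameter of $k_+$ is
\begin{equation}
b=\frac{\Lz}{S}+\frac{2a}{\rho_XS(\E+S)}>\frac{\Lz}{S}.
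\end{equation}
If the flow is Keplerian, $k_+$ is circular, so $1/b$ equals $\Omega_+$ or $\Omega_-$ and is positive. If the flow is plunging with $\Lz_I\ge0$, again $b>0$. If $\Lz_I<0$, Eq.~(\ref{EK}) forces $\rho_X<\rho_I<1$. Then $S>1$, and Eq.~(\ref{isco}) gives $|\Lz_I|<\sqrt2$, so $b>-\sqrt2$. In every case Eq.~(\ref{E3}) holds.

Suppose next that $D(\rho_X)\le0$. Then $a<1$, the X-point lies at or inside the photon orbit, and the flow is plunging with $\E,\Lz>0$. Here we start from the decelerated outflow. In the ergoregion there are two future null vectors $z$ with $z_t=0$ and $z_\phi=-1$, since Eq.~(\ref{R}) gives $\R=\rho(2-\rho)>0$. We choose the one whose radial motion is opposite to that of $u$, so that
\begin{equation}
-u\cdot z=u^\phi-u^rz_r\ge u^\phi>0 .
\end{equation}
Set $k_-=z/(-u\cdot z)$ and $n=u-k_-$. Then $n$ is a unit vector orthogonal to $u$. The vector $k_+=2u-k_-$ has energy $2\E$ and positive angular momentum at most $2\Lz+1/u^\phi$. Thus $0<b<b_{ph}$ follows from $2Ju^\phi>1$, where $J=b_{ph}\E-\Lz$. By Eq.~(\ref{V}), we have to prove
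\begin{equation}\label{H}
H(\rho)\equiv2J\left[2a\E-(2-\rho)\Lz\right]-\rho\Delta>0,\qquad \rho_+\le\rho\le\min\{\rho_{ph},2\}.
\end{equation}
We have $J>0$, because the flow passes $\rho_{ph}$, where $\E\ge V>\Omega_+\Lz=\Lz/b_{ph}$. Moreover $H''=4-6\rho<0$, so it suffices to check the endpoints.

At $\rho_+$ we have $2-\rho_+=a^2/\rho_+$ and $\Omega_+(\rho_+)=a/2\rho_+<1/b_{ph}$. Hence
\begin{equation}
H(\rho_+)=4aJ\left[\E-\Omega_+(\rho_+)\Lz\right]>0 .
\end{equation}

If $\rho_{ph}\le2$, the other endpoint is $\rho_{ph}$. There $\zeta=b_{ph}\partial_t+\partial_\phi$ is null and $J=-u\cdot\zeta$. Write the $(t,\phi)$ part of $u$ as $\lambda\zeta+\zeta'$, where $\lambda>0$ and $\zeta'$ is future null with angular velocity $\Omega_-\ge0$. Then $u^\phi\ge\lambda$, and the normalization of $u$ gives $2\lambda J=1+g_{rr}(u^r)^2>1$. So $H(\rho_{ph})>0$.

If $\rho_{ph}>2$, that is $a<1/\sqrt2$, the other endpoint is $\rho=2$. Since $H(2)=2a(2J\E-a)$, we need
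\begin{equation}
b_{ph}>B\equiv\frac{\Lz}{\E}+\frac{a}{2\E^2}.
\end{equation}
By Eq.~(\ref{bph}), the cubic $(b+a)^3-27(b-a)$ vanishes at $b_{ph}$ and increases beyond it. It is therefore enough to show that this cubic is negative at $B$. With $c=\sqrt{s^2+2}/3\sqrt3$, Eq.~(\ref{spar}) gives
\begin{equation}
B+a=\frac c2\left(20-3s+\frac2s+\frac8{s^2}\right),\qquad B-a=\frac{c\,(s+4)(s^2+2)}{2s^2}.
\end{equation}
At $s=2.8$ we have $a^2=0.5248>1/2$, so only $2.8<s<4$ is needed. In this range $2/s+8/s^2<1.75$, and
\begin{equation}
\frac{(B+a)^3}{27(B-a)}<\frac{s^2(21.75-3s)^3}{2916\,(s+4)} .
\end{equation}
The logarithmic derivative of the right side is at most $2/2.8-9/13.35-1/8<0$. Its value at $s=2.8$ is below $2744/2916<1$. This proves Eq.~(\ref{H}).

With this choice of $n$, the energy $\E-S\cos\xi$ of $k_-$ vanishes. The zero is simple because $|\E|<S$, so a small rotation makes the energy negative and preserves $0<b<b_{ph}$. We have obtained our first result.

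\medskip
\noindent\emph{Result 1. The disc flow allows complete extraction if and only if $\ell<2$. For every spin $a>0$ and every X-point with $\rho_X<2$, there is an open set of orientations for each of which the process is complete at all sufficiently large $\sigma_0$.}
\medskip

The function $\R(\rho)$ is the same as in Kerr, so the contrast with the bound $a\gtrsim0.8005$ of Ref.~\cite{YuChih} is due entirely to the throat. Below that spin, an outflow that the black hole would capture leaves through the end opposite to the disc. Energy can also be returned to the side of the disc. A generic bound flow with constants close to $\E_I,\Lz_I$ oscillates through the throat. Our conditions are open, so they hold for it too, and its return passage is the mirror image of the first.

For Keplerian plasma, the negative-energy region at finite $\sigma_0$ can be given explicitly. Let $w=\E/S$ and $v_\xi=v\cos\xi>0$, so that $\E_-<0$ means $w<v_\xi$. From Eq.~(\ref{EK}) we find $S^2=\Delta/(\rho^{3/2}D)$, and therefore
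\begin{equation}\label{w}
w=\frac{a-\sqrt\rho\,(2-\rho)}{\sqrt\Delta},\qquad
w^2=\rho-1+\frac{(2-\rho)(a-\sqrt\rho)^2}{\Delta}.
\end{equation}
For $0<W<1$, the inequality $w^2<W^2$ is quadratic in $a$. Its solution is
\begin{equation}\label{window}
\rho<1+W^2,\qquad a_-<a<a_+,\qquad
a_\pm=\frac{\sqrt\rho\,(2-\rho)\pm W\sqrt{\rho(2-\rho)(1+W^2-\rho)}}{1-W^2}.
\end{equation}
With $W=v_\xi$, this is exactly the region $\E_-<0$ for Keplerian plasma of positive energy. For $\sigma_0=100$ and $\xi=\pi/20$ it gives $\ell<1.90$ at $r_X=0.5$ and $\ell<1.27$ at $r_X=1.5$. These are close to the values $1.9$ and $1.2$ quoted in Ref.~\cite{YWW}. The bounded spin range found there thus belongs to Keplerian motion at fixed reconnection parameters.

We next ask how weak the magnetization can be when the bulk motion is arbitrary. In the ergoregion $N=\partial_t/\sqrt h$ is a unit spacelike vector. Any four-velocity can be written as
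\begin{equation}\label{ud}
u(d,T)=T\cosh d-N\sinh d,\qquad \E=\sqrt h\sinh d,
\end{equation}
with $T$ a future unit timelike vector orthogonal to $N$. A complete process has $d_-<0$ and $\sinh d_+\ge1/\sqrt h$. Using $-T_+\cdot T_-\ge1$, we obtain
\begin{equation}\label{lower}
1+2\sigma_0=-u_+\cdot u_-\ge\cosh(d_+-d_-)>\sqrt{1+\frac1h}=\left(1-\frac{\rho_X}2\right)^{-1/2}.
\end{equation}
This is the relative-velocity argument of Refs.~\cite{BPT,Wald}, applied to the two outflows. The right side is smallest at the throat.

To see that the bound is sharp, place the X-point at the throat and write $\sigma_0=\sinh^2\chi$. The inequality between the two ends of Eq.~(\ref{lower}) reads $\sqrt h\sinh2\chi>1$. We can then choose $d_0$ with
\begin{equation}\label{d0}
0<d_0<\chi,\qquad \E_+\equiv\sqrt h\sinh(d_0+\chi)>1 .
\end{equation}
Let $u_+$ be a four-velocity with this energy and $\Lz_+=0$. It exists because $\alpha<1$, and it escapes by (E1), through whichever end we select. It defines a vector $T$ by Eq.~(\ref{ud}). We take
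\begin{equation}\label{construct}
u=u(d_0,T),\qquad u_\pm=u(d_0\pm\chi,T).
\end{equation}
These vectors satisfy Eq.~(\ref{upm}) with $n=e$. They have $\E>0$ and $\E_-<0$, which gives our second result.

\medskip
\noindent\emph{Result 2. For every wormhole with $\ell<2$, complete extraction is possible for some bulk motion of positive energy if and only if}
\begin{equation}\label{sigmastar}
\sigma_0>\sigma_*(\ell)=\frac12\left[\left(1-\frac\ell2\right)^{-1/2}-1\right].
\end{equation}
\medskip

Outside a Kerr black hole $g_{tt}<1$ at every latitude. The same inequality then requires $\sigma_0>(\sqrt2-1)/2\simeq0.207$, whatever the flow and the magnetosphere. Every wormhole with $\ell<1$ has a lower threshold. For example, $\sigma_*(0.5)\simeq0.077$, and $\sigma_*\simeq\ell/8$ for small $\ell$.

The bulk motion in Eq.~(\ref{construct}) crosses the throat. If $D(\ell)>0$ and $1/2\le\E_K(\ell)\le1$, a stable circular orbit reaches the same threshold. To see this, take $\sigma_0$ just above $\sigma_*$, choose $T$ in the $(t,\phi)$ plane, and choose $d_0$ so that $1<\E_+<\gamma$. Then $\E<\E_+/2\gamma<1/2$, so the bulk orbit is stable by Eq.~(\ref{stable}). A slight tilt of $n$ keeps $\E_-<0$ and makes $u_+$ escape by (E2). This applies, for instance, to $a=1.5$ and $\ell=0.5$, where $\E_K(\ell)\simeq0.67$.

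\section{Efficiency and power}\label{sec:4}

For bulk plasma with $\E>0$, the efficiency of Refs.~\cite{CA,YWW} and its value without the pressure terms are
\begin{equation}\label{eta}
\eta=\frac{\epsilon_+^\infty}{\epsilon_+^\infty+\epsilon_-^\infty},\qquad
\eta_0=\frac{\E_+}{\E_++\E_-}=\frac12\left(1+\frac{v_\xi}{w}\right).
\end{equation}
At fixed $u$ and $n$, $\eta-\eta_0\to0$ as $\sigma_0\to\infty$. At finite $\sigma_0$ we have $\eta>\eta_0$ whenever $\E_-<0$ and $\epsilon_+^\infty+\epsilon_-^\infty>0$. Indeed, the pressure terms raise the numerator and lower the denominator of $\eta-1=-\epsilon_-^\infty/(\epsilon_+^\infty+\epsilon_-^\infty)$.

Consider first Keplerian plasma at $1<\rho_X<2$, where $w>0$. The second identity in Eq.~(\ref{w}) shows that $\eta_0$ is largest at
\begin{equation}\label{aopt}
a=\sqrt{\rho_X},\qquad \eta_0^{\rm max}=\frac12\left(1+\frac{v_\xi}{\sqrt{\rho_X-1}}\right).
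\end{equation}
This spin exceeds the Kerr bound. The orbit is stable, because $\rho^2-6\rho+8a\sqrt\rho-3a^2=\rho(\rho-1)>0$ there. Equation~(\ref{aopt}) explains the observation of Ref.~\cite{YWW} that a larger spin can lower the efficiency.

The benchmark of Ref.~\cite{YWW} is Keplerian plasma at the horizon of an extremal Kerr black hole. For $a=1$ and $\rho\to1$ we have $w\to1/2$, and the pressure terms vanish with $\alpha$. Hence $\eta_{Kerr}=\frac12+v_\xi<\frac32$. At equal $\sigma_0$ and $\xi$, we have $\eta_0>\eta_{Kerr}$ exactly when $w<1/2$. For Keplerian plasma we use Eq.~(\ref{window}) with $W=1/2$. For plunging plasma, $w<1/2$ means $h>3\E_I^2$, and we use Eq.~(\ref{isco}).

\medskip
\noindent\emph{Result 3. For the disc flow with $\E>0$, the inequality $\eta_0>\eta_{Kerr}$ holds if and only if}
\begin{align}
&\rho_X<\tfrac54\quad\text{and}\quad \left|3a-4\sqrt{\rho_X}(2-\rho_X)\right|<\sqrt{\rho_X(2-\rho_X)(5-4\rho_X)} &&(\rho_X\ge\rho_I),\label{advK}\\
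&\rho_X^{-1}+\rho_I^{-1}>2 &&(\rho_X<\rho_I).\label{advP}
\end{align}
\emph{Both cases require $\sqrt{r_X^2+\ell^2}<5/4$, and this constant is sharp.}
\medskip

For the last statement, note that Eq.~(\ref{advP}) implies $\rho_X<1$, while Eq.~(\ref{aopt}) exceeds $\eta_{Kerr}$ for every $1<\rho_X<5/4$. All these configurations have $D(\rho_X)>0$. By the first case in the proof of Result 1, the process is complete for small nonzero $\xi$ and large $\sigma_0$.

At $\ell=0.5$, the value used for the comparison in Ref.~\cite{YWW}, the limit is $|r_X|<\sqrt{21}/4\simeq1.15$. This accounts for the criterion $r_X\lesssim1$ found there, but the criterion does not carry over to other $\ell$. For $\ell\ge5/4$ the disc flow has no advantage at high magnetization, even at the throat. For $\ell\le1/2$, Eq.~(\ref{advP}) holds at the throat, so the advantage extends to arbitrarily large spin.

Throat orbits are not restricted by Result 3. Let $\ell<2$, let $(\hat e_t,\hat e_r,\hat e_\phi)$ be the ZAMO frame at the throat, and assume that
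\begin{equation}\label{sigsuff}
1+\sigma_0\ge\frac{\beta^2}{h}=\frac{4a^2}{\ell(2-\ell)\Delta(\ell)} .
\end{equation}
For $0\le y\le1/\beta$ we take
\begin{equation}
u=\frac{\hat e_t-y\,\hat e_\phi}{\sqrt{1-y^2}},\qquad
u_+=\hat\gamma_+\hat e_t+\sqrt{\hat\gamma_+^2-1}\;\hat e_r,\qquad \hat\gamma_+=\gamma\sqrt{1-y^2}.
\end{equation}
The energies are
\begin{equation}
\E=\frac{\alpha(1-\beta y)}{\sqrt{1-y^2}},\qquad
\E_+=\alpha\gamma\sqrt{1-y^2}\ge\frac{\gamma\sqrt h}{\beta}\ge1 .
\end{equation}
In particular $\hat\gamma_+>1$, so $u_+$ is well defined. Since $-u\cdot u_+=\gamma$, it has the form (\ref{upm}), with $\cos\xi=y/v$. It has $\Lz_+=0$ and escapes by (E1), through the end toward which $\hat e_r$ points.

The other outflow $u_-=2\gamma u-u_+$ has ZAMO Lorentz factor $\hat\gamma_-=\gamma(1+y^2)/\sqrt{1-y^2}$. Inserting $u^t_\pm=\hat\gamma_\pm/\alpha$ in Eq.~(\ref{Epm}), we obtain the efficiency with the pressure terms included:
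\begin{equation}\label{etathroat}
\eta=\frac{4(1+\sigma_0)(1-y^2)-1}{8(1+\sigma_0)(1-\beta y)-2/(1+y^2)} .
\end{equation}
The numerator is a positive multiple of $\epsilon_+^\infty>3/4$. The denominator is positive at $y=0$ and negative at $y=1/\beta$. Thus $\eta\to+\infty$ as $y$ increases to its first zero $y_*<1/\beta$.

At $y_*$ we have $\epsilon_-^\infty=-\epsilon_+^\infty<-3/4$, so $\E_-<-1/2$, and the process is complete near $y_*$. Also $2\gamma\E$ equals the sum of the two pressure terms there, so $0<\E<1/(4\gamma)$. We can now apply the stability condition (\ref{stable}), recalling that $\E_K\ge1/\sqrt3$ for $a\le1$.

\medskip
\noindent\emph{Result 4. For every wormhole with $\ell<2$ and every fixed $\sigma_0$ obeying Eq.~(\ref{sigsuff}), throat orbits of positive energy give complete processes with arbitrarily large $\eta$. These orbits are stable for all $a\le1$. For $a>1$ they are stable if $4\gamma\E_K(\ell)\ge1$, which holds at large $\sigma_0$ unless $a\le\sqrt\ell\,(2-\ell)$.}
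\medskip

As an example, take $a=0.7$. At this spin Ref.~\cite{YWW} found no extraction with Keplerian plasma at $\sigma_0=5$, and Ref.~\cite{YuChih} found none for the black hole at any $\sigma_0$. For $\ell=1.8$, Eq.~(\ref{sigsuff}) is satisfied when $\sigma_0\ge41$. With $\sigma_0=100$ and $y=0.4$, the formulas above give $\E_+\simeq1.61$, $\E_-\simeq-1.08$ and $\eta\simeq3.1$, twice the extremal Kerr value.

The divergence of $\eta$ comes from the small energy of deeply bound plasma and does not signal an infinite output. The output is measured by the power per enthalpy \cite{CA,YWW},
\begin{equation}
P_{extr}=-\epsilon_-^\infty A_{in}U_{in},
\end{equation}
where $U_{in}$ is the reconnection inflow speed and $A_{in}$ is the cross section of the inflow. As in those works, we treat both as given for each spacetime. For $\E\ge0$ we have $S\le\E+\sqrt h$, and Eq.~(\ref{Epm}) gives a form of Wald's inequality \cite{Wald},
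\begin{equation}\label{gain}
-\E_-\le\sqrt{\sigma_0}\,(\E+\sqrt h)-\gamma\E\le\sqrt{\sigma_0\left(\frac2\ell-1\right)} .
\end{equation}
If $\sigma_0h(\ell)\ge1$, then every $d_0\in(0,\chi)$ satisfies Eq.~(\ref{d0}). Letting $d_0\to0$ in Eq.~(\ref{construct}), we approach the bound (\ref{gain}) through complete processes. The pressure term adds less than $1/4$ to $-\epsilon_-^\infty$.

\medskip
\noindent\emph{Result 5. Let $\ell<2$ and $\sigma_0\ge\ell/(2-\ell)$. For every spin, the supremum of $-\E_-$ over complete processes with $\E>0$ is $\sqrt{\sigma_0(2/\ell-1)}$. Consequently}
\begin{equation}\label{Pmax}
\sup P_{extr}=\left[\sqrt{\sigma_0\left(\frac2\ell-1\right)}+\delta\right]A_{in}U_{in},\qquad 0\le\delta\le\frac14 .
\end{equation}
\medskip

The supremum of $-\E_-$ is also approached by stable throat orbits when $D(\ell)>0$, $\E_K(\ell)>0$ and $\sigma_0h(\ell)>\max\{1,\E_K^2(\ell)\}$. One takes $T$ in the $(t,\phi)$ plane, lets $d_0\to0$, and uses Eq.~(\ref{stable}) and (E2) with a vanishingly small tilt.

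For comparison, the extremal Kerr benchmark has $\E=1/\sqrt3$ and $S=2/\sqrt3$. At its best orientation, $-\epsilon_-^\infty\simeq\sqrt{\sigma_0/3}$ for large $\sigma_0$. The optimal gain per enthalpy of the wormhole exceeds this exactly when $\ell<3/2$. For $\ell<1$ it also exceeds $\sqrt{\sigma_0}$, which bounds $-\E_-$ for every positive-energy flow around every Kerr black hole.

The area estimates of Ref.~\cite{YWW} are $A_{in}=4-\ell^2$ for a wormhole without a prograde photon orbit and $A_{in}=3$ for the extremal black hole. With these values, the optimal power ratio at high magnetization is
\begin{equation}
R_p^{\rm max}=(4-\ell^2)\sqrt{\frac{2-\ell}{3\ell}} ,
\end{equation}
which equals $3.75$ at $\ell=0.5$. Keplerian plasma at the throat reaches only the fraction $(S-\E)/\sqrt h=\sqrt{(1-w)/(1+w)}$ of it, about $0.69$ for $a=1.5$ and $0.60$ for $a=1.8$. The loss of power with increasing spin reported in Ref.~\cite{YWW} therefore disappears when the throat orbit is chosen optimally.

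\section{Conclusions}\label{sec:5}

We have studied reconnection in the rotating Simpson--Visser wormhole, requiring both a negative-energy outflow and the escape of its partner. For the standard disc flow, the only condition on the geometry is the existence of an ergoregion, $\ell<2M$. The spin threshold of the Kerr black hole is absent, because outflows that a horizon would capture can pass through the throat.

When the bulk motion is optimized, the least magnetization is given by Eq.~(\ref{sigmastar}) and the largest gain by Eq.~(\ref{gain}). Both are independent of the spin, and for $\ell<M$ both are beyond the reach of any Kerr black hole. At high magnetization, the disc flow can exceed the extremal Kerr efficiency only for $\sqrt{r_X^2+\ell^2}<5M/4$. Throat orbits can exceed it by any factor for every $\ell<2M$.

These results hold within the local reconnection model, with a free orientation and geodesic outflows on a fixed background. If the outflow speed is instead $v^2=\sigma_0/(\sigma_0+\Lambda)$, as in Refs.~\cite{YuChih,Wan2}, they remain valid with $\sigma_0$ replaced by $\sigma_0/\Lambda$. We have not shown that a global magnetosphere selects the favorable orientations, or that accretion populates the optimal orbits. We have also neglected the backreaction of the trapped plasma and the ergoregion instability of the background \cite{Franzin}. These effects will decide how closely, and for how long, a real flow can approach the limits found here.

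\end{document}
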